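# Critical points of band functions for sign-changing magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assaad and Kachmar proved that the lowest band function of a sign-changing magnetic step has a unique, non-degenerate minimum. We prove this for every monotone sign-changing magnetic field. If the field is also odd and is not a step, we prove it for every band. The case $B(x)=x$ settles a conjecture of Helffer and Léautaud on the Montgomery operator. For steps we determine the critical points of all bands, which settles a conjecture of Hislop, Popoff, Raymond and Sundqvist. Finally, for each $n\ge3$ we construct a monotone field whose $n$-th band has a local maximum.

## 1. Introduction

Let $B\in L^\infty_{\rm loc}(\mathbb R)$ be real and put $A(x)=\int_0^xB$. We always assume that $|A(x)|\to\infty$ as $|x|\to\infty$. The planar magnetic Laplacian with field $B(x)$ is a direct integral of the operators
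$$H(k)=-\frac{d^2}{dx^2}+(A(x)-k)^2\quad\text{in }L^2(\mathbb R),\qquad k\in\mathbb R .$$
Their eigenvalues $0<\lambda_1(k)<\lambda_2(k)<\cdots$ are the *band functions*. Dots denote derivatives in $k$, and primes denote derivatives in $x$.

We say that $\lambda_n$ **has a simple minimum** if it has exactly one critical point $k_n$, and $\ddot\lambda_n(k_n)>0$. Then $k_n$ is its unique global minimum.

We call $B$ **monotone sign-changing** if it is nondecreasing and takes both positive and negative values. We then choose the origin so that $B\le0$ on $(-\infty,0)$ and $B\ge0$ on $(0,\infty)$. No continuity or growth condition is imposed. The magnetic steps
$$B_b=\mathbf 1_{(0,\infty)}-b\,\mathbf 1_{(-\infty,0)},\qquad b>0,$$
are examples. For them, $\lambda_1(k)$ is the function $\mu_a(\xi)$ of [AK], with $a=-b$ and $\xi=-k$.

### Previous results

To our knowledge, the known uniqueness theorems for sign-changing fields concern two explicit families.

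**Steps.** For $b=1$ the problem reduces to the de Gennes operator. The odd-numbered bands have a simple minimum and the even-numbered ones decrease (Dauge–Helffer [DH]; see [HPRS, §1.1]).

For $0<b<1$, Hislop, Popoff, Raymond and Sundqvist [HPRS] found the asymptotics of all bands as $k\to+\infty$. They deduced that every band attains its infimum, except possibly the upper of two bands with a common limit. They conjectured that these exceptional bands are exactly the monotone ones.

Assaad and Kachmar [AK] proved that the minimum of $\lambda_1$ is unique and non-degenerate. They also proved $b\Theta_0<\min\lambda_1<\Theta_0$, where $\Theta_0$ is the de Gennes constant.

**Integer powers $B=x^m$.** This family goes back to Montgomery [M] and Pan–Kwek [PK]. The global minimum of $\lambda_1$ is unique and non-degenerate. This is due to Helffer [H] for $m=1$, to Helffer–Persson [HP] for odd $m$ and large even $m$, and to Fournais–Persson Sundqvist [FS] for all even $m$.

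For $m=1$, Helffer and Léautaud [HL] proved that $\lambda_n$ has a simple minimum for $n=1$ and for all sufficiently large $n$. They gave a numerically assisted proof for $n=2$, and conjectured the result for every $n$ [HL, Conjecture 1.6].

### New results

**Theorem 1 (lowest band).**

(a) *Suppose that $B$ is not a.e. constant, and that for every $t>0$ the sets $\{B\le t\}$ and $\{B\ge -t\}$ are intervals, possibly empty. Then $\ddot\lambda_1>0$ at every critical point of $\lambda_1$. In particular, there is at most one critical point.*

(b) *For every monotone sign-changing field, $\lambda_1$ has a simple minimum, at some $k_1>0$.*

Part (a) covers all non-constant monotone fields and nonnegative single-well fields. Theorem 1 contains all the uniqueness results for $\lambda_1$ listed above. (For even $m$, the function $\lambda_1$ is even, so $0$ is its only critical point.)

**Theorem 2 (all bands, odd fields).** *Let $B$ be odd, nondecreasing, and not constant on $(0,\infty)$. Then for every $n\ge1$ the band $\lambda_n$ has a simple minimum, at some $k_n>0$.*

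In particular, for every real $r>1$, every eigenvalue of $-\frac{d^2}{dx^2}+\big(\frac{|x|^r}{r}-k\big)^2$ has a simple minimum. The case $r=2$ is the Helffer–Léautaud conjecture.

**Theorem 3 (all bands, steps).** *Let $B=B_b$ with $0<b\le1$. Let $\ell_1\le\ell_2\le\cdots$ list the numbers $2j-1$ and $b(2j-1)$, $j\ge1$, with multiplicity. If $n\ge2$ and $\ell_{n-1}=\ell_n$, then $\dot\lambda_n<0$ on $\mathbb R$. Otherwise $\lambda_n$ has a simple minimum, at some $k_n>0$.*

*Moreover, $\beta(b)=\min\lambda_1$ is strictly increasing in $b$, and $\beta(b)/b$ is strictly decreasing.*

This proves the conjecture of [HPRS]. Since $\beta(1)=\Theta_0$, the last assertion refines the bounds of [AK].

Monotonicity of the field alone does not suffice for the higher bands.

**Theorem 4.** *For every $n\ge3$ there is a monotone sign-changing field, taking three values, for which $\lambda_n$ has a non-degenerate local maximum.*

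We do not decide whether the second band of a general monotone sign-changing field can have several critical points.

The proofs use no numerics. The main tool for the higher bands is the identity (5) below. The proof of Theorem 3 extends the second-derivative formula of [AK] to all bands and combines it with results of [HPRS].

## 2. Basic identities

The form domain $\mathcal V=\{u\in H^1(\mathbb R):Au\in L^2\}$ does not depend on $k$. Fix $n$. By analytic perturbation theory [K, Ch. VII], $\lambda=\lambda_n(k)$ and a real normalized eigenfunction $u\in\mathcal V$ depend analytically on $k$, and $v=\partial_ku\in\mathcal V$. By Sturm's theorem, $u$ has exactly $n-1$ zeros. Set
$$W=A-k,\qquad Q=\lambda-W^2,$$
$$g=-2Wu^2,\qquad f=u^2-2Wuv,\qquad S=u'^2+Qu^2 .$$
The functions $g,f,S$ are integrable and locally Lipschitz. The Feynman–Hellmann formula and the equation $u''+Qu=0$ give
$$\dot\lambda=\int_{\mathbb R} g,\qquad \ddot\lambda=2\int_{\mathbb R} f,\qquad S'=Bg. \tag{1}$$

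For a monotone sign-changing field, $A$ is convex and nonnegative, and $S'$ has a constant sign near each of $\pm\infty$. For such fields, therefore,
$$\dot\lambda(k)<0\quad\text{for }k\le0,\qquad\qquad S(\pm\infty)=0\quad\text{for all }k. \tag{2}$$

Now suppose that $k$ is a critical point of $\lambda$. Then $v''+Qv=-2Wu$. Define
$$J(x)=\int_{-\infty}^xg=-\int_x^\infty g,\qquad E=S-BJ,\qquad T=u'v'+Quv+Wu^2 .$$
The function $uv'-u'v$ is integrable and has derivative $g$. Hence
$$uv'-u'v=J. \tag{3}$$
The function $T$ is integrable, and
$$T'=u'(v''+Qv)+Q'uv+Bu^2+2Wuu'=Bf. \tag{4}$$

**Lemma 5.** *At a critical point, almost everywhere on any interval where $S>0$,*
$$f=\Big(\frac{JT}{S}\Big)'+\frac{E^2}{S^2}\,u^2+\frac{E}{2S^2}\,\big(g^2-Jg'\big). \tag{5}$$

*Proof.* Since $J'=g$ and $S'=Bg$, we have $(J/S)'=gE/S^2$. With (4), this gives
$$f-\Big(\frac{JT}S\Big)'=\frac{E}{S^2}\,(Sf-gT).$$
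Expanding the definitions,
$$Sf-gT=Su^2+2Wuu'\,(uv'-u'v)+2W^2u^4 .$$
Use (3), together with $2Wuu'=-\frac12g'-Bu^2$ and $2W^2u^4=\frac12g^2$. The result is $Sf-gT=Eu^2+\frac12(g^2-Jg')$. ∎

We will use the following elementary fact repeatedly. If a smooth function on $\mathbb R$ has positive second derivative at each critical point, then it has at most one critical point.

## 3. Proof of Theorem 1

### Part (a)

Let $k$ be a critical point of $\lambda=\lambda_1$, and take $u>0$. We claim that
$$|J|\le u^2\quad\text{on }\mathbb R. \tag{6}$$
Put $G=u^2-J$, $z=u'+Wu$, $\Phi(x)=\int_0^xW$ and $y=ze^{-\Phi}$. Then $z\in L^2$, $G(\pm\infty)=0$, and
$$G'=2uz,\qquad y'=(B-\lambda)\,u\,e^{-\Phi}. \tag{7}$$

Suppose that $G$ is negative somewhere. Then there are $x_1<x_2$ with $y(x_1)<0<y(x_2)$. By (7), $B(x_3)>\lambda$ for some $x_3\in(x_1,x_2)$. Since $\{B\le\lambda\}$ is an interval, one of the following holds.

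* $B>\lambda$ on $[x_3,\infty)$. Then $y$ increases there, so $z\ge y(x_2)e^{\Phi}$ on $[x_2,\infty)$.
* $B>\lambda$ on $(-\infty,x_3]$. Then $y$ increases there, so $z\le y(x_1)e^{\Phi}$ on $(-\infty,x_1]$.

In both cases $\Phi''=B>\lambda>0$ on the half-line in question, so $\Phi\to+\infty$ along it. This contradicts $z\in L^2$. Hence $J\le u^2$.

Replacing $(B,k)$ by $(-B,-k)$ preserves the hypothesis and $u$, and changes the sign of $J$. This proves (6).

By (3), $(Jv/u)'=-2Wuv+J^2/u^2$. By (6), $|Jv/u|\le|uv|\to0$ at $\pm\infty$. Therefore
$$\ddot\lambda=2\int_{\mathbb R}\Big(u^2-\frac{J^2}{u^2}\Big)\ge0 .$$
If equality held, continuity would give $J\equiv u^2$ or $J\equiv-u^2$. By (7) and its counterpart for $-B$, we would have $B=\lambda$ a.e. or $B=-\lambda$ a.e. Both are excluded, so $\ddot\lambda>0$.

### Part (b)

By (a) and (2), it suffices to show that a critical point exists. Suppose there is none. Then $\lambda_1$ decreases strictly to a finite limit $\ell$ as $k\to+\infty$. Put
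$$b_\infty=\min\{B(+\infty),-B(-\infty)\}\in(0,\infty].$$

We first show that $\ell\ge b_\infty$. Let $\theta(x)=\max\{-1,\min\{x,1\}\}$, so that $\theta B\ge0$. Then
$$\lambda_1(k)=\int (u'^2+W^2u^2)\ge-2\int\theta Wuu'=\int(\theta B+\theta'W)u^2 .$$
The boundary terms vanish along suitable sequences, because $Wu^2\in L^1$.

Fix $L\ge1$ and let $k\to+\infty$. The integral $\int W^2u^2$ stays bounded, while $|W|\to\infty$ uniformly on $[-L,L]$. Hence $\int_{-L}^L(1+|W|)u^2\to0$, and so $\ell\ge\min\{B(L),-B(-L)\}$. Letting $L\to\infty$ gives $b_\infty\le\ell<\infty$.

Replacing $B(x)$ by $-B(-x)$ if necessary, we may assume $b_\infty=B(+\infty)$. Thus $B\le b_\infty$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Then $\psi=\chi e^{-\Phi}\in\mathcal V$, and
$$\begin{aligned}\int\big(\psi'^2+(W^2-b_\infty)\psi^2\big)&=\int(\psi'+W\psi)^2+\int(B-b_\infty)\psi^2\\&\le\int_{-2}^{-1}\chi'^2e^{-2\Phi}-b_\infty\int_{-1}^0e^{-2\Phi}.\end{aligned}$$
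On $[-2,0]$, $e^{-2\Phi}$ equals $e^{2kx}$ times a positive continuous function independent of $k$. So the right side is negative for large $k$. This gives $\lambda_1(k)<b_\infty\le\ell$, a contradiction. ∎

## 4. Proof of Theorem 2

We need two standard facts. The first follows from Bonnet's second mean value theorem.

**Lemma 6.** *Let $w\ge0$ be nonincreasing on $[x_0,x_1]$. Let $h$ be integrable, with $\int_{x_0}^xh\ge0$ for all $x\in[x_0,x_1]$. Then $\int_{x_0}^{x_1} wh\ge0$.*

**Lemma 7.** *Let $h$ be continuous on a compact interval $I$, and positive and log-concave in its interior. Then $(\max_Ih)\int_Ih\le2\int_Ih^2$.*

*Proof.* Let $t_0$ be a maximum point, and integrate $h(t_0)h(t)\le h\big(\frac{t+t_0}2\big)^2$ over $t\in I$. ∎

Since $A$ is even, $u$ is even or odd, and $g$ and $f$ are even. We work on $[0,\infty)$ and use the right-continuous version of $B$ there.

For $k>0$, let $c>0$ be the unique point with $A(c)=k$. Then $B(c)>0$. The function $g$ is nonnegative on $[0,c]$, nonpositive on $[c,\infty)$, and has finitely many zeros.

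In Steps 1–4, $k$ is a critical point of $\lambda=\lambda_n$. By (2), $k>0$. We will show that the last term of (5) has a nonnegative integral on each side of $c$.

**Step 1: signs and monotonicity.** Since $g$ is even and has integral zero, $J(0)=0$. The sign pattern of $g$ then gives $J>0$ on $(0,\infty)$. For $x\ge c$, (1) and (2) give
$$S(x)=\int_x^\infty B|g|>0,\qquad E(x)=\int_x^\infty\big(B(t)-B(x)\big)|g(t)|\,dt\ge0 .$$
As measures on $(0,\infty)$, we have $dE=-J\,dB\le0$. Thus $E$ is nonnegative, nonincreasing and right-continuous on $[0,\infty)$.

The function $E$ is not constant, because $B$ is not constant on $(0,\infty)$. Hence $S(0)=E(0)>0$. Since $S'=Bg\ge0$ on $[0,c]$, we conclude that
$$S>0\ \text{ on }[0,\infty),\qquad E/S^2\ \text{ is nonincreasing on }[0,c]. \tag{8}$$

**Step 2: the region $x\ge c$.** Differentiation gives
$$\frac{g^2-Jg'}{S^2}=-\Big(\frac{Jg}{S^2}\Big)'+\frac{2Eg^2}{S^3}.$$
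We have $g(c)=0$, and $Jg\le0$ on $[c,\infty)$. So the integral of the left side over $[c,x]$ is nonnegative for every $x\ge c$. Lemma 6 with $w=E$ yields
$$\int_c^X\frac{E}{S^2}\,(g^2-Jg')\ge0\qquad\text{for all }X\ge c. \tag{9}$$

**Step 3: the region $0\le x\le c$.** We claim that
$$g(x)\int_0^xg\le2\int_0^xg^2\qquad\text{for }0<x\le c. \tag{10}$$

The zeros of $u$ in $(0,x)$ cut $[0,x]$ into consecutive closed intervals $I_0,\dots,I_m$. In the interior of each of them, $g=2(k-A)u^2$ is positive and log-concave. Indeed, $k-A$ is positive and concave there, and
$$(\log|u|)''=-S/u^2<0 .$$
By Lemma 7 and summation over the intervals, (10) follows once we show that
$$\max_{I_j}g\ge g(x)\qquad\text{for every }j. \tag{11}$$

For $j=m$ this holds because $x\in I_m$. For $j<m$ we use the classical Sonin–Pólya argument. There is a point $t\in I_j$ with $u'(t)=0$: take $t=0$ if $j=0$ and $u$ is even, and use Rolle's theorem otherwise. At this point $Q(t)u(t)^2=S(t)>0$.

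The function $Q=\lambda-(k-A)^2$ is nondecreasing on $[0,c]$, so it is positive on $[t,c]$. On that interval,
$$(S/Q)'=-Q'u'^2/Q^2\le0 .$$
Therefore
$$u(x)^2\le \frac{S(x)}{Q(x)}\le\frac{S(t)}{Q(t)}=u(t)^2 .$$
Also $0\le k-A(x)\le k-A(t)$. Hence $g(x)\le g(t)$, which proves (11) and (10).

Since $J(0)=0$, an integration by parts and (10) give
$$\int_0^x(g^2-Jg')=2\int_0^xg^2-J(x)g(x)\ge0\qquad\text{for }0\le x\le c.$$
By (8), Lemma 6 applies with $w=E/S^2$, and
$$\int_0^c\frac{E}{S^2}\,(g^2-Jg')\ge0. \tag{12}$$

**Step 4: non-degeneracy.** On $[c,\infty)$ we have $0\le J/S\le1/B(c)$, because $E\ge0$. Since $T\in L^1$, there is a sequence $X_i\to\infty$ along which $JT/S\to0$.

Integrate (5) over $[0,X_i]$, use $J(0)=0$, (9) and (12), and let $i\to\infty$. We obtain
$$\ddot\lambda=4\int_0^\infty f\ \ge\ 4\int_0^\infty\frac{E^2}{S^2}\,u^2>0 .$$
The last inequality is strict because $E>0$ near $0$. Thus $\lambda_n$ has at most one critical point, and such a point is a non-degenerate minimum.

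**Step 5: existence.** Suppose that $\lambda=\lambda_n$ has no critical point. By (2), $\dot\lambda<0$ on $\mathbb R$, so $\lambda$ is bounded on $[0,\infty)$.

Choose $0<\delta<\delta_1$ with $\eta:=B(\delta_1)-B(\delta)>0$. For large $k$ we have $c>\delta_1$, and $Q<0$ on $[0,\delta]$. We use a version of an identity of Pan and Kwek (see [HL, §2.3]). By (1) and (2), $\int_0^\infty Bg=-S(0)$. Since $(B(c)-B)g\ge0$ on $[0,\infty)$,
$$\tfrac12B(c)\,\dot\lambda=\int_0^\infty\big(B(c)-B\big)g-S(0)\ \ge\ \eta\int_0^\delta g-S(0). \tag{13}$$

If $u$ is even, then $S(0)=Q(0)u(0)^2<0$, so $\dot\lambda>0$.

If $u$ is odd, we may take $u'(0)>0$. Since $Q<0$ on $[0,\delta]$, the equation gives $u(x)\ge u'(0)x$ there. The right side of (13) is then at least
$$\Big(\tfrac23\,\eta\,\delta^3\big(k-A(\delta)\big)-1\Big)u'(0)^2,$$
which is positive for large $k$.

Both cases contradict $\dot\lambda<0$. ∎

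## 5. Proof of Theorem 3

**Critical points.** Let $B=B_b$, with any $b>0$, and let $k$ be a critical point of $\lambda=\lambda_n$. By (2), $k>0$.

The function $E$ is constant on each half-line and tends to $0$ at $\pm\infty$. Hence $J(0)=S(0)=-bJ(0)$, and so
$$J(0)=S(0)=0. \tag{14}$$
In particular $u(0)\ne0$, since otherwise $u'(0)=0$ as well.

By (3) and (14), $(v(0),v'(0))=\rho\,(u(0),u'(0))$ for some $\rho\in\mathbb R$. Therefore
$$T(0)=\rho S(0)-ku(0)^2=-ku(0)^2 .$$
Both $T$ and $T'=Bf$ are integrable, so $T(\pm\infty)=0$. Integrating (4) over the two half-lines gives
$$\ddot\lambda=-2\Big(1+\frac1b\Big)T(0)=2\Big(1+\frac1b\Big)k\,u(0)^2>0 .$$
For $n=1$ this is the formula of [AK]. It follows that each band either has a simple minimum or satisfies $\dot\lambda_n<0$ on $\mathbb R$.

**Which alternative occurs.** We use two known facts, from [HPRS, Theorem 1.6 and Corollary 1.7] for $b<1$ and from [HPRS, §1.1] for $b=1$.

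* $\lambda_n(k)\to\ell_n$ as $k\to+\infty$.
* If $n=1$ or $\ell_{n-1}<\ell_n$, then $\lambda_n$ attains its infimum.

It remains to treat the case $\ell_{n-1}=\ell_n$. Let $d_1\le d_2\le\cdots$ be the eigenvalues of $H(k)$ with an added Dirichlet condition at $0$. Comparing each half-line problem with the corresponding harmonic oscillator on $\mathbb R$ gives $d_j\ge\ell_j$. The added condition has codimension one in $\mathcal V$, so
$$\lambda_n(k)\ge d_{n-1}\ge\ell_{n-1}=\ell_n\qquad\text{for all }k.$$
A band with a simple minimum would increase strictly to its limit $\ell_n$, which is impossible. Hence $\dot\lambda_n<0$ on $\mathbb R$.

**Dependence on $b$.** By Theorem 1 and the implicit function theorem, $\beta$ is smooth on $(0,\infty)$. On the negative half-line, $|x|=(W+k)/b$. At the minimum, (14) gives $\int_{-\infty}^0Wu^2=0$. The Feynman–Hellmann formula therefore yields
$$\frac{d\beta}{db}=2\int_{-\infty}^0|x|\,Wu^2=\frac2b\int_{-\infty}^0W^2u^2>0 .$$
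Reflection and scaling give $\beta(b)/b=\beta(1/b)$, which is thus strictly decreasing. ∎

## 6. Proof of Theorem 4

We place two almost resonant wells on either side of an interval where the field vanishes. Fix $n\ge3$, and put $N=2n-3\ge3$ and $q=3/2$.

**The middle interval.** For $k>1$, let $\kappa=\sqrt{k^2-1}$ and $\varphi(x)=\kappa^{-1}\sinh\kappa x$. Then
$$-\varphi''+k^2\varphi=\varphi,\qquad \varphi'^2-\kappa^2\varphi^2=1 .$$
For $p>0$, define $L_p>0$ by $\varphi(L_p)^2=p$, and put $\gamma_p=\varphi'(L_p)/\varphi(L_p)>0$. The substitution $s=\varphi(x)$, $dx=ds/\sqrt{1+\kappa^2s^2}$, shows that
$$2k\int_0^{L_p}\varphi^2\to p,\qquad 4k\int_0^{L_p}\varphi^4\to p^2\qquad\text{as }k\to\infty, \tag{15}$$
locally uniformly in $p$.

**The wells.** Let $\nu_j(b,p,k)$ be the $j$-th eigenvalue of $-\frac{d^2}{dt^2}+(bt-k)^2$ on $(0,\infty)$, with boundary condition $w'(0)=\gamma_pw(0)$. It is continuous in $(b,p)\in(0,\infty)^2$.

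Since $\gamma_p>0$, it lies between $b\mu_j^{\rm Neu}(k/\sqrt b)$ and $b\mu^{\rm Dir}_j(k/\sqrt b)$. Here $\mu_j^{\rm Neu}(\xi)$ and $\mu_j^{\rm Dir}(\xi)$ are the Neumann and Dirichlet eigenvalues of $-\frac{d^2}{dt^2}+(t-\xi)^2$ on $(0,\infty)$. Both tend to $2j-1$ as $\xi\to+\infty$ [HPRS, §1.1]. Hence $\nu_j(b,p,k)\to(2j-1)b$ as $k\to\infty$, locally uniformly in $(b,p)$.

**Choice of parameters.** Consider the continuous maps
$$F_k(b_+,b_-,p)=\Big(\nu_{n-1}(b_+,p,k)-1,\ \ \nu_1(b_-,q,k)-1,\ \ 2k\int_{-L_q}^{L_p}\varphi^2-\frac1{b_+}-\frac1{b_-}\Big).$$
As $k\to\infty$, they converge locally uniformly on $(0,\infty)^3$ to
$$\Big(Nb_+-1,\ \ b_--1,\ \ p+q-\frac1{b_+}-\frac1{b_-}\Big).$$
The limit vanishes at $(1/N,\,1,\,N-\frac12)$ and has invertible Jacobian there. By stability of the Brouwer degree, for all large $k$ the map $F_k$ has a zero, which can be chosen so that
$$(b_+,b_-,p)\to\big(1/N,\ 1,\ N-\tfrac12\big). \tag{16}$$

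Fix such a $k$ and such a zero. Let $I=[-L_q,L_p]$, and define
$$B=-b_-\ \text{ on }(-\infty,-L_q),\qquad B=0\ \text{ on }I,\qquad B=b_+\ \text{ on }(L_p,\infty).$$
This field is held fixed when its band functions are differentiated.

Extend $\varphi|_I$ to the right and to the left by suitable multiples of the two Robin eigenfunctions. This gives a $C^1$ eigenfunction $u$ of $H(k)$ with eigenvalue $1$. It has one zero in $I$, $n-2$ zeros to the right of $I$, and none to the left. Hence $\lambda_n(k)=1$.

We keep this normalization, and hold $\|u\|$ constant when differentiating in $k$. Section 2 then applies, with $\dot\lambda$ and $\ddot\lambda$ in (1) multiplied by $\|u\|^2$.

**The point $k$ is critical.** On $I$ we have $S=1$ and $g=2k\varphi^2$. From $S'=Bg$ and $S(\pm\infty)=0$,
$$\int_{L_p}^\infty g=-\frac1{b_+},\qquad\int_{-\infty}^{-L_q}g=-\frac1{b_-}.$$
So $\int_{\mathbb R}g$ is the third component of $F_k$, and $\dot\lambda_n(k)=0$. We also get $J(L_p)=1/b_+$ and $J(-L_q)=-1/b_-$.

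**The second derivative.** Moving away from $I$ in either direction, $S$ first increases and then decreases strictly to $0$. Thus $S>0$ on $\mathbb R$, and (5) holds on the whole line.

On $I$ we have $E=S=1$. Outside $I$ we have $E=0$, and $JT/S=T/B\to0$ at $\pm\infty$. Integrating (5) gives
$$\begin{aligned}\tfrac12\|u\|^2\,\ddot\lambda_n(k)&=\int_I(u^2+g^2)-\tfrac12\big[Jg\big]_{-L_q}^{L_p}\\&=\int_I(\varphi^2+4k^2\varphi^4)-k\Big(\frac p{b_+}+\frac q{b_-}\Big).\end{aligned}$$
By (15) and (16), the last expression divided by $k$ tends to
$$\big(N-\tfrac12\big)^2+\tfrac94-N\big(N-\tfrac12\big)-\tfrac32=1-\tfrac N2<0 .$$
For large $k$, the field constructed above therefore satisfies $\dot\lambda_n(k)=0$ and $\ddot\lambda_n(k)<0$. ∎

## References

Statement numbers refer to the arXiv versions.

[AK] W. Assaad, A. Kachmar, *Lowest energy band function for magnetic steps*, J. Spectr. Theory 12 (2022); arXiv:2012.13794.

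[DH] M. Dauge, B. Helffer, *Eigenvalues variation I. Neumann problem for Sturm–Liouville operators*, J. Differential Equations 104 (1993), 243–262.

[FS] S. Fournais, M. Persson Sundqvist, *A uniqueness theorem for higher order anharmonic oscillators*, J. Spectr. Theory 5 (2015), 235–249.

[H] B. Helffer, *The Montgomery model revisited*, Colloq. Math. 118 (2010), 391–400.

[HL] B. Helffer, M. Léautaud, *On critical points of eigenvalues of the Montgomery family of quartic oscillators*, Indiana Univ. Math. J.; arXiv:2209.13923.

[HP] B. Helffer, M. Persson, *Spectral properties of higher order anharmonic oscillators*, J. Math. Sci. 165 (2010); arXiv:0912.0872.

[HPRS] P. D. Hislop, N. Popoff, N. Raymond, M. P. Sundqvist, *Band functions in the presence of magnetic steps*, Math. Models Methods Appl. Sci. 26 (2016); arXiv:1501.02824.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

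[M] R. Montgomery, *Hearing the zero locus of a magnetic field*, Comm. Math. Phys. 168 (1995), 651–675.

[PK] X.-B. Pan, K.-H. Kwek, *Schrödinger operators with non-degenerately vanishing magnetic fields in bounded domains*, Trans. Amer. Math. Soc. 354 (2002), 4201–4227.
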